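\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{pt}[section]
\newcommand{\point}[1]{\par\medskip\noindent\refstepcounter{pt}\textbf{\arabic{pt}. #1}\ }
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\Ker}{Ker}

\title[Asymptotics of the discrete spectrum: a short proof]
{A short proof of the large coupling asymptotics for the Schr\"odinger
operator on a discrete periodic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Discrete Schr\"odinger operator, spectral gap, large coupling
constant, density of states}

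\begin{document}

\begin{abstract}
Let $H$ be a periodic Schr\"odinger operator on a discrete periodic graph,
and let $V\ge0$ have power asymptotics at infinity. Korotyaev and Sloushch
found the asymptotics, as $\tau\to\infty$, of the number of eigenvalues of
$H\pm tV$, $0<t<\tau$, that cross a given point of a spectral gap or emerge
from its edge. We give a short self-contained proof of their theorem. It
needs no pseudodifferential operators, no weak Schatten classes and no
decoupling of the graph into cubes.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\point{}Schr\"odinger operators on discrete periodic graphs are the usual
tight-binding models of crystals, and a decaying potential models an
impurity. Let $H$ be such an operator on a $\Z^d$-periodic graph, and let
$(\Lambda_+,\Lambda_-)$ be a gap in its spectrum, bounded or not. If
$V\ge0$ tends to zero at infinity, then $H\pm tV$ can have only isolated
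eigenvalues of finite multiplicity in the gap. Write $N_\pm(\lambda,\tau)$
for the number of those that cross $\lambda$ while $t$ runs over $(0,\tau)$.
We give a new proof of the main result of Korotyaev and Sloushch \cite{KS},
stated precisely as Theorem~\ref{main} below.

\smallskip\noindent
{\it If $V(x)\sim\vartheta(x/|x|)|x|^{-d/p}$ at infinity, $p>0$, then at
every point $\lambda$ of the gap
\begin{equation}\label{intro}
N_\pm(\lambda,\tau)=\tau^p\bigl(\Gamma_p^\pm(\lambda)+o(1)\bigr),
\qquad\tau\to\infty,
\end{equation}
with an explicit coefficient. Under an integrability condition on the band
functions, the same is true at the edge $\lambda=\Lambda_\pm$.}

\point{}In the \emph{continuous} case, a formula of type \eqref{intro} for
non-negative perturbations goes back to Alama, Deift and Hempel \cite{ADH};
see also Birman \cite{B}, and Birman and Sloushch \cite{BSl}.

In the \emph{discrete} case, the only proof of the complete statement that
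we know is the one in \cite{KS}. It estimates discrete pseudodifferential
operators in weak Schatten classes, starting from Cwikel's theorem \cite{C}
and an argument of Rozenblum and Solomyak \cite{RS}. It then proves a
commutator lemma, approximates the symbols by step functions and passes to
operators on $\R^d$. Finally it applies the Birman--Solomyak Weyl law for
operators of negative order \cite{BS77}. Ponge \cite{P} has recently
reproved this law on closed manifolds, using spectral triples and the Weyl
law for elliptic operators.

Gao \cite{G} treats interior points of a bounded gap on the lattice $\Z^d$,
assuming the existence of a density of states in place of periodicity. That
proof cuts the lattice into a core, an exterior region and many cubes, and
controls the cuts by rank estimates. It does not cover the edge.

\point{}Our proof starts from the Birman--Schwinger principle in the form
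\[
N_+(\lambda,\tau)=n_+\bigl(1,\,b^{1/2}(1+(\lambda-H)^{-1})b^{1/2}\bigr),
\qquad b=\frac{\tau V}{1+\tau V}.
\]
The operator on the right is bounded uniformly in $\tau$. We count its
eigenvalues by summing the diagonal entries of its spectral projection.
Seen from a vertex near $\tau^{p/d}y$, the weight $b$ becomes constant as
$\tau\to\infty$, so these entries have a limit. The eigenvalue equation
shows that distant vertices contribute little. Bounded convergence then
gives \eqref{intro} inside the gap. The edge requires one further
inequality, which we prove for all $p>0$ at once.

Several ingredients are borrowed. Freezing slowly varying coefficients in
the moments of an operator is the idea of the Kac--Murdock--Szeg\H{o}
theorem \cite{KMS}. Strong limits of translates are the tool of the limit
operator method; see \cite{RR} for periodic graphs. The passage to $b$ is
the familiar shift by a constant in the Birman--Schwinger principle, applied
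formally to $(\tau V)^{-1}-(\lambda-H)^{-1}$. The inequality needed at the
edge is proved by Cwikel's splitting \cite{C}, in the simple form due to
Hundertmark, Kunstmann, Ried and Vugalter \cite[Section~2]{HKRV}; for a
related short argument see Frank \cite{F}. Liu and Zhang \cite{LZ} have used
this splitting, with an additional term of finite rank, at the critical
exponent. What we add is the direct count just described, and the
observation that the weight $b$ removes the need for cutoffs of $V$ in both
parts of the proof.

\point{}Functions are identified with the operators of multiplication by
them. We write $\one_J$ for the indicator of a set $J$, $\delta_x$ for the
standard basis vectors, and $\mes$ for Lebesgue measure. We put
$t_+=\max(t,0)$. The symbol $t_\pm^{-p}$ means $|t|^{-p}$ if $\pm t>0$, and
$0$ otherwise. For a compact self-adjoint $A$ and $s>0$, the number of
eigenvalues of $A$ greater than $s$, with multiplicities, is $n_+(s,A)$.
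Constants denoted by $C$ do not depend on $\tau$.

The theorem is stated in \S1. Two auxiliary propositions, an estimate and
an asymptotic formula, are proved in \S2. The theorem is deduced from them
in \S3.

\section{Main result}

\point{The unperturbed operator.}Let $X\subset\R^d$ be the vertex set of a
locally finite $\Z^d$-periodic graph, and let $x_1,\dots,x_\nu$ be the
vertices in $[0,1)^d$. Each vertex is $x_j+n$ for exactly one pair $(j,n)$
with $n\in\Z^d$. For a real periodic potential $Q$, the operator
$H=\Delta+Q$ acts in $\ell_2(X)$ by
\[
(Hu)(x)=\sum_{y\sim x}\bigl(u(x)-u(y)\bigr)+Q(x)u(x),
\]
with one term for each edge at $x$. It is bounded and self-adjoint, and it
commutes with the shifts $(S_nu)(x)=u(x+n)$, $n\in\Z^d$. We use no other
property of $H$.

\point{Band functions and the density of states.}Let $\T^d=[-\pi,\pi]^d$.
The unitary map
\[
u\mapsto\Bigl((2\pi)^{-d/2}\sum_{n\in\Z^d}e^{-ink}u(x_j+n)\Bigr)_{j=1}^{\nu}
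\in L_2(\T^d;\mathbb C^\nu)
\]
turns $H$ into multiplication by a Hermitian matrix $h(k)$. Its eigenvalues
$E_1(k)\le\dots\le E_\nu(k)$ are the band functions.

Let $\rho_x(J)=(\one_J(H)\delta_x,\delta_x)$. The density of states is the
measure $\rho=\sum_j\rho_{x_j}$, of total mass $\nu$. By periodicity,
$\rho_x\le\rho$ for every $x\in X$. In particular, $\rho(J)=0$ implies
$\one_J(H)=0$. The map above sends $\delta_{x_j}$ to $(2\pi)^{-d/2}$ times
the $j$th coordinate vector. Hence, for Borel functions $\varphi\ge0$,
\begin{equation}\label{dos}
\int\varphi\,d\rho=(2\pi)^{-d}\sum_{s=1}^\nu\int_{\T^d}\varphi(E_s(k))\,dk .
\end{equation}

\point{The perturbation.}Fix $p>0$ and $\vartheta\in C(\Sp^{d-1})$, and
assume that
\begin{equation}\label{V}
0\le V\in\ell_\infty(X),\qquad
V(x)=|x|^{-d/p}\bigl(\vartheta(x/|x|)+o(1)\bigr),\quad|x|\to\infty .
\end{equation}
Then $\vartheta\ge0$, and $V$ is a compact operator. For $\lambda$ in a gap
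$(\Lambda_+,\Lambda_-)$ of $\sigma(H)$, possibly semi-infinite, put
\[
N_\pm(\lambda,\tau)=\sum_{0<t<\tau}\dim\Ker(H\pm tV-\lambda),\qquad\tau>0 .
\]
We recall the Birman--Schwinger principle (see, e.g., \cite{B}) with its
proof.

\begin{proposition}\label{BS}
Let $R=\pm(\lambda-H)^{-1}$. Then
$N_\pm(\lambda,\tau)=n_+(1,\tau V^{1/2}RV^{1/2})$.
\end{proposition}

\begin{proof}
We have $\Ker(H\pm tV-\lambda)=\Ker(1-tRV)$. The operator $V^{1/2}$ maps
this space bijectively onto $\Ker(1-tV^{1/2}RV^{1/2})$, with inverse
$tRV^{1/2}$. Now sum over $t\in(0,\tau)$.
\end{proof}

The operator $(\lambda-H)^{-1}$ decreases as $\lambda$ increases in the gap.
So $N_\pm(\lambda,\tau)$ does not decrease as $\lambda$ moves towards
$\Lambda_\pm$. For a finite edge, $N_\pm(\Lambda_\pm,\tau)$ is defined as
the limit, that is,
\begin{equation}\label{sup}
N_\pm(\Lambda_\pm,\tau)
=\sup_{\lambda\in(\Lambda_+,\Lambda_-)}N_\pm(\lambda,\tau)\in[0,\infty].
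\end{equation}

\point{The main result.}Put
$c_\vartheta=d^{-1}\int_{\Sp^{d-1}}\vartheta^p\,dS$ and
\begin{equation}\label{Gamma}
\Gamma_p^\pm(\lambda)
=\frac{c_\vartheta}{(2\pi)^d}\sum_{s=1}^\nu\int_{\T^d}
(\lambda-E_s(k))_\pm^{-p}\,dk
=c_\vartheta\int(\lambda-E)_\pm^{-p}\,d\rho(E).
\end{equation}
Fix an exponent $\varkappa$ such that
\[
\varkappa=p\ \text{ if }p>1,\qquad
\varkappa=1\ \text{ if }p<1,\qquad
\varkappa>1\ \text{ if }p=1 .
\]
The condition at a finite edge $\Lambda_\pm$ is
\begin{equation}\label{edge}
|\Lambda_\pm-E_s(\cdot)|^{-1}\in L_\varkappa(\T^d),\qquad s=1,\dots,\nu .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{KS}}]\label{main}
Let $V$ satisfy \eqref{V}. For each sign and each
$\lambda\in(\Lambda_+,\Lambda_-)$,
\begin{equation}\label{asympt}
\lim_{\tau\to\infty}\tau^{-p}N_\pm(\lambda,\tau)=\Gamma_p^\pm(\lambda).
\end{equation}
If \eqref{edge} holds for one of the signs, then \eqref{asympt} with that
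sign also holds at $\lambda=\Lambda_\pm$.
\end{theorem}

\noindent\textbf{Comments.}
$\bullet$ The proof applies to every bounded self-adjoint operator
commuting with the shifts. The matrix $h(k)$ need not be continuous.

\noindent$\bullet$ In \cite{KS}, condition \eqref{edge} is written with
$(\Lambda_\pm-E_s)_\pm^{-1}$. The bands on the far side of the gap give
bounded functions. So the two forms can differ only in the meaning of $1/0$,
which matters when $\rho(\{\Lambda_\pm\})>0$ (a flat band at the edge). The
proof in \cite[\S3]{KS} uses the form \eqref{edge}, which excludes this
case. The exclusion is necessary: if $\rho(\{\Lambda_\pm\})>0$ and
$\vartheta\not\equiv0$, then $\Gamma_p^\pm(\lambda)\to\infty$ at the edge,
and \eqref{sup} with the first part of the theorem gives
$\tau^{-p}N_\pm(\Lambda_\pm,\tau)\to\infty$.

\noindent$\bullet$ For $p=1$, the space $L_\varkappa$ in \eqref{edge} can be
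replaced by $L\log L$, as the estimates on tori in \cite{LZ} suggest. It
suffices to keep $t\log t$ in \eqref{layer} instead of bounding it by a
power.

\section{Preliminaries}

\point{Counting functions.}We need two standard facts about compact
self-adjoint operators; see \cite[Chapters 9--11]{BS87}. The first is the
variational principle: $n_+(1,A)$ is the largest dimension of a subspace on
which $(Au,u)>\|u\|^2$ for all $u\ne0$. The second is its consequence
$n_+(s_1+s_2,A_1+A_2)\le n_+(s_1,A_1)+n_+(s_2,A_2)$.

For $\tau>0$ and a bounded real Borel function $g$ on $\sigma(H)$, put
\[
b=\frac{\tau V}{1+\tau V},\qquad
\N_\tau(g)=n_+\bigl(1,\,b^{1/2}g(H)b^{1/2}\bigr).
\]
The two facts show that, for $0<\eps<1$,
\begin{equation}\label{subadd}
\N_\tau(g)\le\N_\tau(g_1)+\N_\tau(g_2)
\quad\text{if}\quad g\le(1-\eps)g_1+\eps g_2\quad\rho\text{-a.e.}
\end{equation}
By \eqref{V}, there is a constant $C_0$ such that
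\begin{equation}\label{b}
0\le b(x)<1,\qquad b(x)\le C_0\,\tau\,(1+|x|)^{-d/p}.
\end{equation}

\point{An estimate of Cwikel type.}This estimate is needed only at the edge.

\begin{proposition}\label{estimate}
For all bounded Borel $g\ge0$ and all $\tau>0$,
\[
\N_\tau(g)\le C\tau^p\int g^\varkappa\,d\rho,
\]
where $C$ does not depend on $g$ or $\tau$.
\end{proposition}

\begin{proof}
Put $G=4g(H)$ and $A=G^{1/2}b^{1/2}$, so that $\N_\tau(g)=n_+(4,A^*A)$.
Following \cite{HKRV}, we split $A$ into a contraction and a
Hilbert--Schmidt operator.

For $0<s<1$, let $b_s$ be the function equal to $b^{-1/2}$ where $b>s$ and
to $0$ elsewhere. Let $G_s=G^{1/2}\one_{[0,1/s)}(G)$. Then
\[
\int_0^1b_s\,ds=b^{1/2},\qquad
\int_0^1b_s^2\,ds\le1,\qquad
\int_0^1G_s^2\,ds=\min(G,1)\le1 .
\]
The weak integral $B=\int_0^1G_sb_s\,ds$ is a contraction, since by the
Cauchy--Schwarz inequality
\[
|(Bu,w)|\le\int_0^1\|b_su\|\,\|G_sw\|\,ds\le\|u\|\,\|w\| .
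\]
The remainder is $D=A-B=\int_0^1(G^{1/2}-G_s)b_s\,ds$. If $b(x)=0$, then
$D\delta_x=0$. Otherwise $D\delta_x=\varphi_x(G)\delta_x$, where
$\varphi_x(0)=0$ and, for $t>0$,
\[
\varphi_x(t)=\Bigl(\frac t{b(x)}\Bigr)^{1/2}
\mes\{s:1/t\le s<b(x)\}
=\frac{(b(x)t-1)_+}{(b(x)t)^{1/2}} .
\]
Note that $\varphi_x(t)^2\le(b(x)t-1)_+$.

Each unit eigenvector $u$ of $A^*A$ with eigenvalue greater than $4$
satisfies $\|Du\|\ge\|Au\|-1>1$. Summing over an orthonormal system of such
vectors and using $\rho_x\le\rho$, we get
\begin{equation}\label{HS}
\N_\tau(g)\le\|D\|_{\rm HS}^2=\sum_{x\in X}\|D\delta_x\|^2
\le\int\sum_{x\in X}\bigl(4b(x)g(E)-1\bigr)_+\,d\rho(E).
\end{equation}
By \eqref{b}, $\#\{x:b(x)>s\}\le C(\tau/s)^p$. The sum
$\sum_x(b(x)t-1)_+$ vanishes for $t\le1$, and for $t>1$ it equals
\begin{equation}\label{layer}
t\int_{1/t}^1\#\{x:b(x)>s\}\,ds
\le C\tau^p\,t\int_{1/t}^1s^{-p}\,ds\le C'\tau^pt^\varkappa .
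\end{equation}
Indeed, $t\int_{1/t}^1s^{-p}ds$ is at most $t^p/(p-1)$, $t\log t$ or
$t/(1-p)$ for $p>1$, $p=1$ or $p<1$, respectively. Insert \eqref{layer} with
$t=4g(E)$ into \eqref{HS}.
\end{proof}

\point{Asymptotics of the counting function.}Here $g$ may change sign.

\begin{proposition}\label{weyl}
For every bounded real Borel function $g$,
\[
\lim_{\tau\to\infty}\tau^{-p}\N_\tau(g)=c_\vartheta\int(g-1)_+^p\,d\rho .
\]
\end{proposition}

\begin{proof}
Put $G=g(H)$, $K=b^{1/2}Gb^{1/2}$, $\Pi=\one_{(1,\infty)}(K)$ and
$L=\tau^{p/d}$. For $y\in\R^d$, let $n=\lfloor Ly\rfloor\in\Z^d$ (integer
parts of the coordinates), and define
\[
m_\tau(y)=\sum_{j=1}^\nu(\Pi\delta_{x_j+n},\delta_{x_j+n})\in[0,\nu].
\]
Each $n$ corresponds to a cube of volume $L^{-d}=\tau^{-p}$, so
\begin{equation}\label{trace}
\int_{\R^d}m_\tau\,dy=\tau^{-p}\operatorname{Tr}\Pi=\tau^{-p}\N_\tau(g).
\end{equation}

\smallskip\noindent
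1) \emph{The pointwise limit.} Let $W(y)=\vartheta(y/|y|)|y|^{-d/p}$. In
polar coordinates one finds, for every $a\in\R$,
\begin{equation}\label{polar}
\mes\{y:aW(y)>1\}=c_\vartheta\,a_+^p,\qquad\mes\{y:aW(y)=1\}=0 .
\end{equation}
Fix $y\ne0$ and let $\tau\to\infty$. For each $x\in X$ we have
$(x+n)/L\to y$, hence $\tau V(x+n)\to W(y)$ by \eqref{V}. Thus
\[
b(x+n)\to\beta:=\frac{W(y)}{1+W(y)}
\]
pointwise in $x$ and boundedly. Since $G$ commutes with $S_n$, the operators
$S_nKS_n^*$ converge strongly to $\beta G$. Their norms are at most $\|G\|$,
so their powers converge strongly as well. As
$S_n^*\delta_{x_j}=\delta_{x_j+n}$, we obtain
\[
\sum_{j=1}^\nu(K^l\delta_{x_j+n},\delta_{x_j+n})\to\int(\beta g)^l\,d\rho,
\qquad l=0,1,2,\dots
\]
By the Weierstrass theorem, the measures
$J\mapsto\sum_j(\one_J(K)\delta_{x_j+n},\delta_{x_j+n})$ converge weakly to
the image of $\rho$ under $\beta g$. Take $J=(1,\infty)$, and note that
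$\beta g-1$ has the same sign as $W(y)(g-1)-1$. It follows that
\[
m_\tau(y)\to m(y):=\rho\{E:W(y)(g(E)-1)>1\},
\]
provided that $\rho\{E:W(y)(g(E)-1)=1\}=0$. By \eqref{polar} and Fubini's
theorem, this proviso holds for almost every $y$, and
\begin{equation}\label{m}
\int_{\R^d}m\,dy=c_\vartheta\int(g-1)_+^p\,d\rho .
\end{equation}

\smallskip\noindent
2) \emph{No mass escapes to infinity.} Let $u$ be a unit eigenvector of $K$
with eigenvalue greater than $1$. Then
$|u(x)|^2\le b(x)\,|(Gb^{1/2}u)(x)|^2$, so \eqref{b} gives
\[
\sum_{x\in X}(1+|x|)^{d/p}|u(x)|^2\le C_0\tau\|G\|^2 .
\]
Summing over an orthonormal eigenbasis of the range of $\Pi$, we find
\[
\sum_{x\in X}(1+|x|)^{d/p}(\Pi\delta_x,\delta_x)
\le C_0\tau\|G\|^2\,\N_\tau(g).
\]
For $x=x_j+\lfloor Ly\rfloor$ we have $L|y|\le\sqrt d\,(1+|x|)$. Since
$L^{d/p}=\tau$, the last inequality and \eqref{trace} yield
\[
\int_{\R^d}|y|^{d/p}m_\tau\,dy\le C\int_{\R^d}m_\tau\,dy .
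\]
By Chebyshev's inequality, for every $r>0$,
\[
(1-Cr^{-d/p})\int_{\R^d}m_\tau\,dy\le\int_{|y|<r}m_\tau\,dy
\le\int_{\R^d}m_\tau\,dy .
\]
The middle integral tends to $\int_{|y|<r}m\,dy$ as $\tau\to\infty$, by
step~1 and bounded convergence. Letting $r\to\infty$ afterwards, we conclude
that $\int m_\tau\,dy\to\int m\,dy$. In view of \eqref{trace} and \eqref{m},
this is the claim.
\end{proof}

\section{Proof of Theorem \ref{main}}

\point{Preliminary remarks.}Replacing $(H,\lambda)$ by $(-H,-\lambda)$
interchanges the two signs and preserves the properties of $H$ that we use.
So we consider only $N_+$.

For $\lambda$ in the gap, the function $r_\lambda(E)=(\lambda-E)^{-1}$ is
bounded on $\sigma(H)$. Let $R=r_\lambda(H)$. The invertible substitution
$u=(1+\tau V)^{-1/2}w$ gives $(\tau V)^{1/2}u=b^{1/2}w$ and
$\|u\|^2=\|w\|^2-\|b^{1/2}w\|^2$. Therefore
\[
(\tau V^{1/2}RV^{1/2}u,u)-\|u\|^2=(b^{1/2}(1+R)b^{1/2}w,w)-\|w\|^2 .
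\]
Proposition~\ref{BS} and the variational principle now give
\begin{equation}\label{key}
N_+(\lambda,\tau)=\N_\tau(1+r_\lambda).
\end{equation}

\point{The case $\lambda\in(\Lambda_+,\Lambda_-)$.}By \eqref{key} and
Proposition~\ref{weyl},
\[
\lim_{\tau\to\infty}\tau^{-p}N_+(\lambda,\tau)
=c_\vartheta\int(r_\lambda)_+^p\,d\rho=\Gamma_p^+(\lambda).
\]

\point{The case $\lambda=\Lambda_+$.}Put $f(E)=(\Lambda_+-E)_+^{-1}$. By
\eqref{edge} and \eqref{dos}, we have $\rho(\{\Lambda_+\})=0$ and
$f\in L_\varkappa(\rho)\subset L_p(\rho)$. Hence $r_\lambda\le f$ holds
$\rho$-a.e.\ for every $\lambda$ in the gap, and $(r_\lambda)_+\uparrow f$
holds $\rho$-a.e.\ as $\lambda\downarrow\Lambda_+$. By \eqref{sup}, the
previous case and monotone convergence,
\[
\liminf_{\tau\to\infty}\tau^{-p}N_+(\Lambda_+,\tau)
\ge\sup_{\lambda\in(\Lambda_+,\Lambda_-)}\Gamma_p^+(\lambda)
=c_\vartheta\int f^p\,d\rho=\Gamma_p^+(\Lambda_+).
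\]

For the upper bound, fix $0<\eps<1$ and $M>0$. For $\lambda$ in the gap,
\[
1+r_\lambda\le(1-\eps)g_1+\eps g_2\quad\rho\text{-a.e.},\qquad
g_1=\frac{1+\min(f,M)}{1-\eps},\qquad g_2=\frac{(r_\lambda-M)_+}{\eps}.
\]
Both $g_1$ and $g_2$ are bounded. By \eqref{key}, \eqref{subadd} and
Proposition~\ref{estimate} applied to $g_2$,
\[
N_+(\lambda,\tau)\le\N_\tau(g_1)
+C\tau^p\eps^{-\varkappa}\int(f-M)_+^\varkappa\,d\rho .
\]
The right side does not depend on $\lambda$, so it also bounds
$N_+(\Lambda_+,\tau)$. Proposition~\ref{weyl} applied to $g_1$ gives
\[
\limsup_{\tau\to\infty}\tau^{-p}N_+(\Lambda_+,\tau)
\le c_\vartheta\int\Bigl(\frac{f+\eps}{1-\eps}\Bigr)^pd\rho
+C\eps^{-\varkappa}\int(f-M)_+^\varkappa\,d\rho .
\]
Let $M\to\infty$ and then $\eps\to0$. By dominated convergence, the right
side tends to $\Gamma_p^+(\Lambda_+)$. This completes the proof. \qed

\end{document}
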